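\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mmin}{\underline{\mathfrak{M}}}
\newcommand{\mmax}{\overline{\mathfrak{M}}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\ssigma}{\boldsymbol{\sigma}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\hot}{\mathrm{hot}}
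\newcommand{\lift}{\mathrm{lift}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}

\title{Sharp functional a~posteriori error bounds\\ for boundary element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Functional a~posteriori estimates enclose the potential error of the boundary element method (BEM) between a minorant and a majorant, both computed by finite elements near the boundary. For the Laplace problem on polygons and polyhedra, we remove the unknown constant from the majorant and prove that the enclosure is sharp. For piecewise analytic data, the ratio of the two bounds is at most $1+\eps$ on every shape-regular mesh, once the auxiliary discretization is enriched by an amount which does not depend on that mesh. Data of finite smoothness contribute an explicit higher-order term. The main step is to prove efficiency of the weighted-residual estimator on locally refined meshes in 2D and 3D. We also obtain a saturation property and optimal convergence of adaptive BEM with respect to the true error.
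\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Gamma$ be the boundary of a bounded Lipschitz polygon or polyhedron $\Omega\subset\R^d$, $d\in\{2,3\}$. Our model problem reads
\begin{equation}\label{eq:model}
 \Delta u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma.
\end{equation}
The indirect boundary element method (BEM) writes $u=\widetilde V\phi$ as a single-layer potential and replaces $\phi$ by a piecewise polynomial $\phi_h$. The approximation $u_h:=\widetilde V\phi_h$ is harmonic, so that its error is determined by the residual $r:=g-u_h|_\Gamma$. Kurz, Pauly, Praetorius, Repin, and Sebastian \cite[Theorem~5 and Lemma~7]{KPPRS} used this fact to prove
\begin{equation}\label{eq:old}
 \|\ttau_h\|_{L^2(S)}\le\|\nabla(u-u_h)\|_{L^2(\Omega)}
 \le\|\nabla w_h\|_{L^2(S)}+C_{\rm osc}\,\|h^{1/2}\nabla_\Gamma(1-J_h)r\|_{L^2(\Gamma)}.
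\end{equation}
Here, $\ttau_h$ and $w_h$ are finite element functions on a boundary layer $S\subseteq\Omega$, and $J_h$ projects onto the discrete traces.

The estimate \eqref{eq:old} does not say how far apart the two bounds are, and $C_{\rm osc}$ is unknown. Moreover, the last term is no data oscillation in the usual sense, since it contains $u_h$ and can be as large as the error. These points matter in practice. In \cite[Table~1]{KPPRS}, the quantity $\|\nabla w_h\|_{L^2(S)}$ amounts to $71\%$ of the error, and the lower bound is about thirty times smaller still.

For Galerkin BEM, Freiszlinger, Pauly, and Praetorius \cite{FPP} proved an efficiency estimate for the finite element part of the majorant, as well as convergence of the adaptive algorithm. Brunner, Freiszlinger, Pauly, and Praetorius \cite{BFPP} showed that a patchwise variant of the full majorant is equivalent to the weighted-residual estimator
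\begin{equation}\label{eq:eta}
 \eta_h:=\|h^{1/2}\nabla_\Gamma r\|_{L^2(\Gamma)}
\end{equation}
of \cite{C97,CMS}. They deduced that adaptivity attains every rate which is possible for $\eta_h$, in line with \cite{FKMP,Gan}. Whether the majorant is comparable to the \emph{error} thus depends on the efficiency of $\eta_h$. For $d=2$ and smooth data, efficiency was studied in \cite{C96} on quasi-uniform meshes, and was proved in \cite{AFFKP} on locally refined meshes up to higher-order terms. These proofs use that $\phi$ is a sum of finitely many singular functions and a regular part, which fails along the edges of a polyhedron. For $d=3$, the best results known to us bound $\eta_h$ by the stronger norm $\|h^{1/2}(\phi-\phi_h)\|_{L^2(\Gamma)}$, see \cite{AFFKMP}, or involve oscillations of the residual itself \cite{Gan}. Faermann's estimator \cite{Fae} is reliable and efficient, but with unknown constants.

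The present work closes these gaps. We keep the minorant $\mmin$ and the auxiliary problems of \cite{KPPRS}, and replace the last term of \eqref{eq:old} by an explicit one. This gives a majorant $\mmax$ with
\[
 \mmin\le\|\nabla(u-u_h)\|_{L^2(\Omega)}\le\mmax
\]
and no unknown constant. Suppose that the auxiliary mesh is finer than the BEM mesh by a factor $\lambda\le1$, and that $S$ has local thickness $(2^L-1)h$. For Galerkin BEM and piecewise analytic $g$, our main result (Theorem~\ref{thm:main}) states that
\begin{equation}\label{eq:new}
 \mmax^2-\mmin^2\le C\,(\lambda^{1/2}+L^{-2})\,\|\nabla(u-u_h)\|_{L^2(\Omega)}^2 .
\end{equation}
The constant is the same for all uniformly shape-regular meshes, however coarse or strongly graded. There is no oscillation term and no saturation assumption. The theorem also covers data of finite smoothness and arbitrary discrete densities $\phi_h$. Its proof rests on the efficiency estimate $\eta_h\le C\|\nabla(u-u_h)\|_{L^2(\Omega)}$ of Theorem~\ref{thm:eff}. The constant there depends on $g$, and Proposition~\ref{prop:counter} shows that elementwise data oscillations cannot remove this dependence.

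Efficiency is derived from a local inverse estimate for $\phi-\psi$, where $\psi$ is an arbitrary polynomial. To prove it, we zoom in on vertices, edges, and faces in turn, and apply Riesz theory to the dilation operator. Several classical ideas enter. The spectral splitting is a discrete form of Kondrat'ev's method \cite{Kon}, the recursion over tangent cones is familiar from \cite{Dau}, and the property which we propagate is a doubling condition in the spirit of \cite{GL}. Nearly resonant exponents are grouped by divided differences as in \cite{CD}, and quasianalyticity at plane corners was studied in \cite{Kai}. Explicit bounds by Rellich identities go back to \cite{PW}.

\bigskip
\textbf{Outline.}
Section~\ref{sec:prelim} fixes the setting and lists the results which we quote. Section~\ref{sec:bounds} defines the guaranteed bounds. Section~\ref{sec:eff} proves the local inverse estimate and the efficiency of $\eta_h$, and Section~\ref{sec:sharp} proves \eqref{eq:new}. Section~\ref{sec:ext} treats collocation, direct BEM, saturation, convergence rates, and the role of the data. Section~\ref{sec:concl} states what remains open.

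%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Domain and function spaces}
We assume that $\Gamma$ is connected and locally a Lipschitz graph, with exterior unit normal $\nn$, and that $\diam(\Omega)<1$ if $d=2$. We write $\|\cdot\|_\Xi$ and $(\cdot,\cdot)_\Xi$ for the norm and scalar product of $L^2(\Xi)$. The harmonic extension of $f\in H^{1/2}(\Gamma)$ to $\Omega$ is $\widehat f$. For a flat convex piece $D\subset\Gamma$, let
\[
 \|f\|_{-1,D}:=\sup\{(f,v)_D\,:\,v\in H^1_0(D),\ \|\nabla_\Gamma v\|_D=1\}.
\]
This norm increases with $D$ and is at most $\diam(D)\|f\|_D$. A \emph{disc} is a flat open ball of dimension $d-1$.

Fix a conforming triangulation $\FF_0$ of $\Gamma$ into closed flat simplices, called \emph{panels}. For an integer $k\ge2$, let $C^k(\FF_0)$ be the space of continuous functions on $\Gamma$ which are $C^k$ on each panel, with its natural norm. Let $C^\omega(\FF_0)$ consist of the continuous functions whose restriction to each panel extends real-analytically to a neighborhood of the panel in its affine hull.

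\subsection{Meshes}
Fix $\kappa>0$. A conforming simplicial triangulation $\TT_h$ of $\Omega$ is \emph{admissible} if every $K\in\TT_h$ contains a ball of radius $h_K/\kappa$, where $h_K:=\diam(K)$, and if every element $F$ of the induced boundary mesh $\FF_h$ lies in a panel. On $\Gamma$, we set $h|_F:=h_F:=\diam(F)$. The symbols $\PP^m$, $\SSS^p$, and $\mathsf{RT}^q$ stand for piecewise polynomials, continuous piecewise polynomials, and Raviart--Thomas fields. The degrees $m,q\ge0$ and $p\ge1$ are fixed.

Let $\Omega_K$ be the union of all elements which meet $K$, and $\Omega_K^2$ the union of those which meet $\Omega_K$. Functions in $W^{1,\infty}(\Omega)$ are Lipschitz continuous on $\overline\Omega$. Applied to sums of hat functions, this gives
\begin{equation}\label{eq:dist}
 \dist(K,\Omega\setminus\Omega_K)\gtrsim h_K,\qquad \dist(\Omega_K,\Omega\setminus\Omega_K^2)\gtrsim h_K.
\end{equation}
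We freely use the scaled trace, Poincar\'e, and Friedrichs inequalities on patches. For the $L^2(\Gamma)$-projection $\Pi_h$ onto $\PP^0(\FF_h)$, they show that
\begin{equation}\label{eq:trace}
 \|h^{-1/2}(1-\Pi_h)v\|_\Gamma\lesssim\|\nabla v\|_\Omega\quad\text{for all }v\in H^1(\Omega).
\end{equation}
Constants hidden in $\lesssim$ and $\simeq$ depend on the meshes only through $\kappa$.

\subsection{Problem setting}
Let $\widetilde V$ be the single-layer potential of the Laplacian and $V$ its trace. The operator $V:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is an elliptic isomorphism and maps $L^2(\Gamma)$ boundedly into $H^1(\Gamma)$; see \cite{McL}. We suppose that
\begin{equation}\label{eq:data}
 g=g_1+g_2\quad\text{with } g_1\in C^\omega(\FF_0)\text{ and }g_2\in C^k(\FF_0).
\end{equation}
Either summand may vanish. We fix a real number $1<s<k$ and define
\[
 \hot_h:=\|h^{s-1/2}\|_\Gamma\,\|g_2\|_{C^k(\FF_0)}.
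\]
For $k\ge m+3$ and $s>m+2$, this term is of higher order than the best generic rate $\mathcal O(h^{m+3/2})$ of the BEM.

Let $\phi:=V^{-1}g$ and let $\phi_h\in\PP^m(\FF_h)$ be \emph{arbitrary}. We abbreviate
\[
 e:=u-u_h=\widetilde V(\phi-\phi_h),\qquad r:=e|_\Gamma\in H^1(\Gamma),\qquad \mu_h:=\|h^{-1/2}\Pi_hr\|_\Gamma .
\]
The Galerkin solution is characterized by $r\perp\PP^m(\FF_h)$ and hence has $\mu_h=0$.

\subsection{Results from the literature}
Besides textbook material, we need the following facts.

\begin{itemize}
\item[(R1)] \cite[Theorem~4.24]{McL}. On a bounded Lipschitz domain $\Xi$, it holds that
$\|\partial_{\nn}v\|_{\partial\Xi}\lesssim\|v\|_{H^1(\partial\Xi)}+\|v\|_{H^1(\Xi)}+\|\Delta v\|_\Xi$ whenever the right-hand side is finite.
\item[(R2)] \cite{JK}. For $v\in H^1(\Omega)$, it holds that
$\|v\|_{H^{5/4}(\Omega)}\lesssim\|\Delta v\|_{H^{-3/4}(\Omega)}+\|v\|_{H^{3/4}(\Gamma)}$.
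\item[(R3)] \cite[Theorem~3.1]{AFFKMP}. For $f\in L^2(\Gamma)$, it holds that
$\|h^{1/2}\nabla_\Gamma Vf\|_\Gamma\lesssim\|f\|_{H^{-1/2}(\Gamma)}+\|h^{1/2}f\|_\Gamma$.
\item[(R4)] \cite[Theorem~3.3]{EGSV}. Let $\TT$ be a shape-regular mesh of a Lipschitz domain $S$. Let $\ttau\in L^2(S)^d$ be divergence-free, with zero normal trace on a union of boundary faces. Then some $\ssigma\in\mathsf{RT}^q(\TT)$ with the same two properties satisfies
$\|\ttau-\ssigma\|_S^2\le C\sum_{T\in\TT}\min_{\boldsymbol c\in\R^d}\|\ttau-\boldsymbol c\|_T^2$. The constant depends only on $d$, $q$, and the shape regularity.
\item[(R5)] \cite{Nus,Hen}. Let $Z$ be a bounded operator on a Banach space whose unit ball is precompact for a second norm $\|\cdot\|_*$. If $\|Z^jU\|\le\vartheta^j\|U\|+C_j\|U\|_*$ for all $U$ and all $j\ge1$, then the essential spectral radius of $Z$ is at most $\vartheta$. That is, for $\vartheta'>\vartheta$, the spectrum in $\{|z|\ge\vartheta'\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity.
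\end{itemize}
All Riesz projections below belong to spectral sets which are invariant under conjugation. They therefore act on the real spaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Guaranteed functional error bounds}\label{sec:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An explicit bound for harmonic extensions}
Since $\Gamma$ is locally a Lipschitz graph, each $z\in\Gamma$ admits a unit vector $\boldsymbol m_z$ with $\boldsymbol m_z\cdot\nn>0$ on all panels containing $z$. Finitely many vectors suffice, and we fix them once. For an admissible mesh $\TT_h$, define $\bbeta\in\SSS^1(\TT_h)^d$ by $\bbeta(z):=(\max_{K\ni z}h_K)\,\boldsymbol m_z$ at boundary nodes and $\bbeta(z):=0$ at interior nodes. With the spectral norm of matrices, set
\[
 b:=\bbeta\cdot\nn,\qquad C_{\bbeta}:=\|\nabla\bbeta+\nabla\bbeta^\top-(\di\bbeta)I\|_{L^\infty(\Omega)}.
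\]
These quantities are explicitly known. They satisfy $b\simeq|\bbeta|\simeq h$ on $\Gamma$ and $C_{\bbeta}\lesssim1$.

\begin{lemma}\label{lem:lift}
For $f\in H^1(\Gamma)$, let $N_0:=\|b^{-1/2}f\|_\Gamma$ and $N_1:=\|b^{-1/2}|\bbeta|\nabla_\Gamma f\|_\Gamma$. Then,
\[
 \|\nabla\widehat f\|_\Omega\le\lift_h(f):=C_{\bbeta}^{1/2}N_0+(2N_0N_1)^{1/2}
 \lesssim\|h^{-1/2}f\|_\Gamma+\|h^{1/2}\nabla_\Gamma f\|_\Gamma .
\]
\end{lemma}

\begin{proof}
Let $w:=\widehat f$ and $E:=\|\nabla w\|_\Omega$. The gradient of $w$ has nontangential limits and a nontangential maximal function in $L^2(\Gamma)$; see \cite{Ver}. Hence, the divergence theorem applies to $2(\bbeta\cdot\nabla w)\nabla w-|\nabla w|^2\bbeta$. It yields the Rellich identity
\[
 \int_\Gamma b\,(\partial_{\nn}w)^2+2(\bbeta\cdot\nabla_\Gamma f)\,\partial_{\nn}w-b\,|\nabla_\Gamma f|^2
 =\int_\Omega\nabla w\cdot\big(\nabla\bbeta+\nabla\bbeta^\top-(\di\bbeta)I\big)\nabla w .
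\]
We complete the square and use $b^2|\nabla_\Gamma f|^2+(\bbeta\cdot\nabla_\Gamma f)^2\le|\bbeta|^2|\nabla_\Gamma f|^2$ to get
\[
 \|b^{1/2}\partial_{\nn}w+b^{-1/2}\bbeta\cdot\nabla_\Gamma f\|_\Gamma^2\le N_1^2+C_{\bbeta}E^2 .
\]
Therefore, $E^2=(f,\partial_{\nn}w)_\Gamma\le N_0(2N_1+C_{\bbeta}^{1/2}E)$, which implies $E\le\lift_h(f)$. The last estimate follows from the properties of $\bbeta$.
\end{proof}

\subsection{Minorant and majorant}

\begin{definition}[Boundary layer]\label{def:layer}
Let $\TT_a$ be an admissible refinement of $\TT_h$, with boundary mesh $\FF_a$ and mesh-size $h_a$. Let $S\subseteq\Omega$ be a Lipschitz domain which is triangulated by some $\TT_a^S\subseteq\TT_a$, and set $\Gamma^c:=\partial S\setminus\Gamma$. We call $S$ a \emph{boundary layer of resolution $\lambda\in(0,1]$ and depth $L\in(0,\infty]$} if
\begin{itemize}
\item $h_T\le\lambda h_K$ whenever $T\in\TT_a^S$ lies in $K\in\TT_h$, and
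\item $S$ contains every $x\in\Omega$ with $\dist(x,F)<(2^L-1)h_F$ for some $F\in\FF_h$.
\end{itemize}
\end{definition}

The value $L=\infty$ means $S=\Omega$. By \eqref{eq:dist}, the second-order patch used in \cite{KPPRS} has $\lambda=1$ and a depth $L\gtrsim1$.

Let $J_a:H^1(\Gamma)\to\SSS^p(\FF_a)$ be any operator with
\begin{equation}\label{eq:J}
 \|h_a^{-1/2}(1-J_a)f\|_\Gamma+\|h_a^{1/2}\nabla_\Gamma(1-J_a)f\|_\Gamma\le C_J\|h_a^{1/2}\nabla_\Gamma f\|_\Gamma\quad\text{for all }f\in H^1(\Gamma),
\end{equation}
for instance the Scott--Zhang projection \cite{SZ}. The auxiliary problems are those of \cite[Theorem~5]{KPPRS}. First, $w_a$ minimizes $\|\nabla w\|_S$ over
\[
 W_a:=\{w\in\SSS^p(\TT_a^S)\,:\,w|_\Gamma=J_ar,\ w|_{\Gamma^c}=0\}.
\]
Second, $\ttau_a\in\boldsymbol\Sigma_a:=\{\ssigma\in\mathsf{RT}^q(\TT_a^S):\di\ssigma=0,\ \nn\cdot\ssigma|_{\Gamma^c}=0\}$ solves
\begin{equation}\label{eq:tau}
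 (\ttau_a,\ssigma)_S=(r,\nn\cdot\ssigma)_\Gamma\quad\text{for all }\ssigma\in\boldsymbol\Sigma_a .
\end{equation}
This is the flux of the usual mixed method. Functions in $W_a$ and $\boldsymbol\Sigma_a$ are extended by zero to $\Omega$. With $\lift_a$ formed on $\TT_a$, we define
\[
 \mmin:=\|\ttau_a\|_S,\qquad\mmax:=\|\nabla w_a\|_S+\lift_a\big((1-J_a)r\big).
\]
Only the mesh $\TT_a^S$ is needed to evaluate these numbers. As in \cite{KPPRS}, surface integrals of the residual are regarded as computable.

\begin{proposition}[Guaranteed bounds]\label{prop:bounds}
It holds that $\mmin\le\|\nabla e\|_\Omega\le\mmax$ and
\begin{equation}\label{eq:mingap}
 \|\nabla e\|_\Omega^2-\mmin^2=\min_{\ssigma\in\boldsymbol\Sigma_a}\|\nabla e-\ssigma\|_\Omega^2 .
\end{equation}
\end{proposition}

\begin{proof}
We argue as in \cite{KPPRS}. The right-hand side of \eqref{eq:tau} equals $(\nabla e,\ssigma)_\Omega$. Thus, $\ttau_a$ is the orthogonal projection of $\nabla e$ onto $\boldsymbol\Sigma_a$, which proves \eqref{eq:mingap}. Let $f:=(1-J_a)r$. Then $e-\widehat f$ is harmonic with trace $J_ar$, so that $\|\nabla(e-\widehat f)\|_\Omega\le\|\nabla w_a\|_S$ by the Dirichlet principle. Lemma~\ref{lem:lift} gives the upper bound.
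\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Efficiency of the weighted residual}\label{sec:eff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A local inverse estimate}
Let $O$ be an open ball which contains the $1$-neighborhood of $\overline\Omega$. Let $\UU^k$ be the space of all harmonic functions $U\in H^1(O\setminus\Gamma)$ whose interior trace $\gamma^{\rm int}$ and exterior trace $\gamma^{\rm ext}$ belong to $C^k(\FF_0)$. The two traces may differ. The norm of $\UU^k$ is the sum of the $H^1$-norm and the norms of the traces. The space $\UU^\omega$ is defined accordingly. We set
\[
 \Lambda U:=\partial_{\nn}U^{\rm int}-\partial_{\nn}U^{\rm ext}.
\]
By (R1), $\Lambda:\UU^k\to L^2(\Gamma)$ is bounded. The jump relations give $\Lambda\widetilde V\phi=\phi$.

\begin{theorem}[Local inverse estimate]\label{thm:local}
Let $\WW\subset\UU^\omega$ be a finite-dimensional subspace. Let $U_1\in\WW$ and $U_2\in\UU^k$. Let $F$ be a boundary element of an admissible mesh, and let $\psi$ be a polynomial of degree at most $m$ on $F$. Then, $f:=\Lambda(U_1+U_2)-\psi$ satisfies
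\begin{equation}\label{eq:local}
 \|f\|_F\le C\big(h_F^{-1}\|f\|_{-1,F}+h_F^{s-1}|F|^{1/2}\|U_2\|_{\UU^k}\big).
\end{equation}
The constant depends only on $\Omega$, $\FF_0$, $\WW$, $\kappa$, $m$, $k$, and $s$.
\end{theorem}

The proof takes up the next three subsections. We fix a panel $P$ with relative interior $P^\circ$ and consider elements $F\subseteq P$.

We first absorb $\psi$ into $\WW$. Let $\xi$ be the coordinate in the direction $\nn|_P$ which vanishes on $P$, and let $\Delta_P$ be the tangential Laplacian. The polynomial $\sum_{j\ge0}(-1)^j\xi^{2j+1}\Delta_P^j\psi/(2j+1)!$ is harmonic. Its restriction to $\Omega$, extended by zero, is a function $U\in\UU^\omega$ with $\Lambda U=\psi$ on $P$. After adding these functions to $\WW$, we may assume that $\psi=0$.

Let $|\nabla_\Gamma^n\gamma|$ denote the norm of the $n$-th tangential derivative on a panel, viewed as a multilinear form. By analyticity, we can fix $0<t_*\le1$ such that
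\begin{equation}\label{eq:tstar}
 \sum_{n\ge0}\frac{t_*^n}{n!}\max_{P'\in\FF_0}\sup_{P'}|\nabla_\Gamma^n\gamma|<\infty
 \quad\text{for both traces $\gamma$ of every }U\in\WW .
\end{equation}

\subsection{Local spaces and dilations}
The \emph{cells} of $\FF_0$ are its vertices, closed edges, and panels. For $x\in P$, let $\sigma(x)$ be the smallest cell containing $x$. Let $t_x>0$ be the minimum of $t_*$ and the distance from $x$ to the cells which do not contain $x$. An open ball $B=B(x,t)\subset\R^d$ is called \emph{conical} if $x\in P$ and $t=2^{-j}t_x$ for some $j\in\N_0$. We write $\vartheta B:=B(x,\vartheta t)$.

Inside a conical ball, $\Omega$ and all panels which meet the ball coincide with their tangent cones at $x$. Up to translation and scaling, the configuration thus depends only on $\sigma(x)$. Both components of $B\setminus\Gamma$ are star-shaped with respect to a ball and hence Lipschitz domains.

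Let $\HH^k(B)$ consist of all harmonic $U\in H^1(B\setminus\Gamma)$ whose two traces are continuous on $\Gamma\cap B$ and $C^k$ on each $P'\cap B$, $P'\in\FF_0$, and for which
\begin{gather*}
 \|U\|_{\HH^k(B)}:=t^{-d/2}\|U\|_B+t^{1-d/2}\|\nabla U\|_{B\setminus\Gamma}+\sum_{n=0}^k|U|_n<\infty,\\
 \text{where}\quad|U|_n:=\frac{t^n}{n!}\max_{\gamma\in\{\gamma^{\rm int},\gamma^{\rm ext}\}}\ \max_{P'\in\FF_0}\ \sup_{P'\cap B}|\nabla_\Gamma^n\gamma| .
\end{gather*}
The space $\HH^\omega(B)$ is defined in the same way, with the sum taken over all $n\ge0$. These are Banach spaces. For $\bullet\in\{k,\omega\}$, we introduce the spaces of densities
\begin{gather*}
 X^\bullet(B):=\{\Lambda U|_{P^\circ\cap B}\,:\,U\in\HH^\bullet(B)\},\\
 \|f\|_{X^\bullet(B)}:=t^{-1}\inf\{\|U\|_{\HH^\bullet(B)}\,:\,\Lambda U=f\text{ on }P^\circ\cap B\},
 \qquad [f]_B:=t^{-(d-1)/2}\|f\|_{P\cap\frac12B}.
\end{gather*}
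The quotient norm is essential, because the interior and the exterior flux of a large potential may cancel on $P$. Clearly, $\|f\|_{X^k(B)}\le\|f\|_{X^\omega(B)}$. If $B'\subseteq B$ is conical with radius $\vartheta t$, restriction gives
\begin{equation}\label{eq:restrict}
 \|f\|_{X^\bullet(B')}\le\vartheta^{-1-d/2}\|f\|_{X^\bullet(B)} .
\end{equation}

The substitution $f\mapsto f(x+t\,\cdot)$ preserves $\|\cdot\|_{X^\bullet(B)}$ and $[\,\cdot\,]_B$. It leads to one of finitely many \emph{models}, in which $B$ is the unit ball and $\Omega$, $\Gamma$, $P$ are cones. Lemmas~\ref{lem:dilation}--\ref{lem:doubling} are stated in a model, and we drop $B$ from the notation. Their constants are therefore uniform over all conical balls. In a model, restriction from $B$ to $\frac12B$ becomes the dilation
\[
 (ZU)(y):=2\,U(y/2),\qquad(Zf)(y):=f(y/2).
\]
It satisfies $\Lambda Z=Z\Lambda$ and $|ZU|_n\le2^{1-n}|U|_n$.

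Any two points of $\Gamma\cap B$ can be joined in $\Gamma\cap B$ by a path whose length is comparable to their distance. Hence, each trace of $U$ has an extension $G$ to $B$ with $\|G\|_{W^{1,\infty}(B)}\lesssim|U|_0+|U|_1$. Let $\zeta$ be a cut-off function. On each side of $\Gamma$, we test the Laplace equation with $\zeta^2(U-G)$, and then apply (R1) to the product of $U$ with a second cut-off function. For every $\vartheta<1$, this proves
\begin{equation}\label{eq:cacc}
 \|\nabla U\|_{\vartheta B\setminus\Gamma}+\|\Lambda U\|_{P\cap\vartheta B}\le C_\vartheta\big(\|U\|_B+|U|_0+|U|_1\big).
\end{equation}
In particular, the kernel of $U\mapsto\Lambda U|_{P^\circ\cap B}$ is closed, the $X^\bullet$ are Banach spaces, and $[f]\lesssim\|f\|_{X^k}$.

Every $f\in X^\omega$ is real-analytic on the convex set $P^\circ\cap B$. Indeed, near a point of this set, the Cauchy--Kovalevskaya theorem provides a harmonic function with the same trace as $U^{\rm int}$, and the difference extends harmonically by odd reflection. The same applies to $U^{\rm ext}$. Consequently, $[\,\cdot\,]$ is a norm on $X^\omega$.

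\begin{lemma}[Compactness]\label{lem:dilation}
{\rm(i)} The operator $Z:X^\omega\to X^\omega$ and the restriction $X^\omega\to L^2(P\cap\frac12B)$ are compact.

{\rm(ii)} There is a finite-dimensional space $E\subset X^\omega$ such that each $f\in X^k$ admits $f_E\in E$ with
\[
 \|f_E\|_{X^\omega}\lesssim\|f\|_{X^k},\qquad\|Z^j(f-f_E)\|_{X^k}\lesssim2^{(1-s)j}\|f\|_{X^k}\quad\text{for all }j\in\N_0 .
\]
\end{lemma}

\begin{proof}
(i) By the theorems of Rellich and Arzel\`a--Ascoli, a bounded sequence $(U_i)$ in $\HH^\omega$ has a subsequence which is Cauchy in $L^2(B)$ and for every seminorm $|\cdot|_n$. By \eqref{eq:cacc} and $|ZU|_n\le2^{1-n}|U|_n$, the corresponding subsequence of $(ZU_i)$ is Cauchy in $\HH^\omega$, and that of $(\Lambda U_i)$ is Cauchy in $L^2(P\cap\frac12B)$. Both properties pass to the quotient.

(ii) The unit ball of $\HH^k$ is precompact for $\|U\|_*:=\|U\|_B+\sum_{n<k}|U|_n$. Since $k\ge2$, estimate \eqref{eq:cacc} gives
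\[
 \|Z^jU\|_{\HH^k}\le2^{(1-k)j}\|U\|_{\HH^k}+C_j\|U\|_*\quad\text{for }j\ge1 .
\]
By (R5), the Riesz projection $Q$ of $Z:\HH^k\to\HH^k$ for $\{|z|\ge2^{1-s}\}$ has finite rank, and $\|Z^j(1-Q)\|\lesssim2^{(1-s)j}$. On the range of $Q$, the operator $Z$ is invertible, and its inverse has spectral radius at most $2^{s-1}<2^{k-1}$. For $U$ in this range, we infer that
\[
 |U|_k\le2^{(1-k)j}\|Z^{-j}U\|_{\HH^k}\to0\quad\text{as }j\to\infty .
\]
The traces of $U$ are thus piecewise polynomials, so that $U\in\HH^\omega$. Let $E:=\Lambda Q\HH^k$. Given $f$, choose $U$ with $\Lambda U=f$ and $\|U\|_{\HH^k}\le2\|f\|_{X^k}$, and set $f_E:=\Lambda QU$.
\end{proof}

\subsection{Unique continuation and doubling}
The next lemma says that a nonzero density cannot vanish to infinite order on $P$ at the apex of a model. The potential itself need not be small there.

\begin{lemma}[Unique continuation]\label{lem:flat}
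If $f\in X^\omega$ and $\|Z^jf\|_{X^\omega}^{1/j}\to0$ as $j\to\infty$, then $f=0$.
\end{lemma}

\begin{proof}
Let $f=\Lambda U$ with $U\in\HH^\omega$. By analyticity, it suffices to show that $Zf=0$. We may therefore replace $U$ by $ZU$ and assume that $|U|_n\lesssim2^{-n}$. The proof has three steps. The first two concern one component $\{\varrho\theta:0<\varrho<1,\ \theta\in\Theta\}$ of $B\setminus\Gamma$, where $\Theta$ is a domain in the unit sphere.

$\bullet$ \textbf{Step 1: Separation of variables.}
Let $\gamma$ be the trace of $U$ from this side. Subtracting a constant does not change $f$, so we assume that $\gamma(0)=0$. Taylor's theorem on each panel gives $\gamma=\sum_{n\ge1}\gamma_n$ on $\Gamma\cap B$, where
\[
 \gamma_n(y):=\frac1{n!}\,\frac{d^n}{d\varrho^n}\gamma(\varrho y)\Big|_{\varrho=0+}.
\]
Each $\gamma_n$ is continuous and homogeneous of degree $n$, and its Lipschitz norm on $\Gamma\cap B$ is $\lesssim n2^{-n}$. Extend $\gamma_n|_{\partial\Theta}$ to $G_n$ with $\|G_n\|_{W^{1,\infty}(\Theta)}\lesssim n2^{-n}$. Then, $v:=U-\sum_{n\ge1}\varrho^nG_n(\theta)$ has finite energy and vanishes on $\Gamma\cap B$.

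Let $(Y_i)$ be an orthonormal basis of $L^2(\Theta)$ of Dirichlet eigenfunctions of the Laplace--Beltrami operator. Write the eigenvalues as $\alpha_i(\alpha_i+d-2)$ with $\alpha_i>0$. We test the Laplace equation with products of $Y_i$ and functions of $\varrho$. This shows that $v_i(\varrho):=(v(\varrho\,\cdot),Y_i)_\Theta$ solves
\begin{gather*}
 (\varrho\partial_\varrho-\alpha_i)(\varrho\partial_\varrho+\alpha_i+d-2)\,v_i=\sum_{n\ge1}(n+\alpha_i+d-2)\,a_{in}\,\varrho^n,\\
 \text{where}\quad a_{in}:=\frac{(\nabla_\theta G_n,\nabla_\theta Y_i)_\Theta-n(n+d-2)(G_n,Y_i)_\Theta}{n+\alpha_i+d-2}.
\end{gather*}
The denominator is at least $\max\{1,\|\nabla_\theta Y_i\|_\Theta\}$. Bessel's inequality thus yields
\begin{equation}\label{eq:ain}
 \Big(\sum_ia_{in}^2\Big)^{1/2}\lesssim n^32^{-n}.
\end{equation}
Set $G_0:=0$, $a_{i0}:=0$, and $I_n:=[n-\frac12,n+\frac12)$. Define
\[
 e_{in}(\varrho):=\frac{\varrho^n}{n-\alpha_i}\quad\text{if }\alpha_i\notin I_n,\qquad
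 e_{in}(\varrho):=\frac{\varrho^n-\varrho^{\alpha_i}}{n-\alpha_i}\quad\text{if }\alpha_i\in I_n,
\]
where the last quotient means $\varrho^n\log\varrho$ if $\alpha_i=n$. The homogeneous solution $\varrho^{2-d-\alpha_i}$ has infinite energy. Hence,
\[
 v_i=c_i\varrho^{\alpha_i}+\sum_na_{in}e_{in},\qquad|c_i|\le|v_i(1)|+2\sum_n|a_{in}|\lesssim1 .
\]

$\bullet$ \textbf{Step 2: A convergent expansion.}
We collect the terms with exponents in $I_n$ and set
\[
 U_{(n)}:=\varrho^n\Big(G_n+\sum_{\alpha_i\notin I_n}\frac{a_{in}}{n-\alpha_i}Y_i\Big)+\sum_{\alpha_i\in I_n}\big(c_i\varrho^{\alpha_i}+a_{in}e_{in}(\varrho)\big)Y_i\qquad\text{for }n\ge0 .
\]
The $Y_i$ are orthogonal in $H^1(\Theta)$, with norms $\lesssim1+\alpha_i$. For $\alpha_i\notin I_n$, we have $(1+\alpha_i)/|n-\alpha_i|\le2n+3$. By \eqref{eq:ain}, the first bracket is therefore bounded in $H^1(\Theta)$, uniformly in $n$.

The second sum has $\lesssim(n+1)^{d-1}$ terms, by min-max comparison with the full sphere. In this sum, $|e_{in}(\varrho)|\le\varrho^{n-1/2}|\log\varrho|\lesssim\varrho^{n-1}$ and $\varrho\,e_{in}'=\varrho^n+\alpha_ie_{in}$. Let $A:=\{\frac12<|y|<1\}\setminus\Gamma$. Carrying out the construction on both sides of $\Gamma$, we obtain
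\begin{equation}\label{eq:blocks}
 \|U_{(n)}(\tau\,\cdot)\|_{H^1(A)}\lesssim(n+1)^d\,\tau^{n-1}\quad\text{for }0<\tau<1 .
\end{equation}
Thus, $\sum_nU_{(n)}(\tau\,\cdot)$ converges in $H^1(A)$. Its sum is $U(\tau\,\cdot)$, because both have the same coefficients with respect to $(Y_i)$.

$\bullet$ \textbf{Step 3: Comparison of exponents.}
Let $\zeta$ be smooth and compactly supported in a ball which lies in $\{\frac12<|y|<1\}$ and meets $\Gamma$ only in $P^\circ$. Green's formula gives
\[
 \ell(\tau):=\big(\nabla[U(\tau\,\cdot)],\nabla\zeta\big)_A=\tau\int_Pf(\tau y)\,\zeta(y)\,dy .
\]
Since $[Z^jf]\lesssim\|Z^jf\|_{X^\omega}$, the hypothesis implies $\ell(\tau)=\mathcal O(\tau^N)$ as $\tau\to0$, for every $N$.

By Step~2, $\ell=\sum_n\ell_n$ with $|\ell_n(\tau)|\lesssim(n+1)^d\tau^{n-1}$. Each $\ell_n$ is a finite linear combination of $\tau^n\log\tau$ and powers $\tau^\alpha$ with $\alpha\in I_n$. Suppose that some $\ell_n$ is not identically zero, and take the smallest such $n$. For small $\tau$, we then have $|\ell_n(\tau)|\ge c\,\tau^\alpha$ with some $c>0$ and $\alpha<n+\frac12$. On the other hand, $\ell_{n+1}=\mathcal O(\tau^{n+1/2})$ and $\sum_{j\ge n+2}\ell_j=\mathcal O(\tau^{n+1})$. This contradicts the decay of $\ell$.

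Hence, $\ell=0$ on $(0,1)$ for all such $\zeta$. It follows that $f$ vanishes on an open subset of $P^\circ\cap B$, and so $f=0$.
\end{proof}

For $M\ge1$, we consider the densities which satisfy the doubling-type condition
\[
 \KK_M:=\{f\in X^\omega\,:\,\|f\|_{X^\omega}\le M[f]\}.
\]
The corresponding set on a conical ball $B$ is denoted by $\KK_M(B)$.

\begin{lemma}[Doubling at all scales]\label{lem:doubling}
Let $M\ge1$ and $\vartheta>0$.

{\rm(i)} There is $C$ such that $\|f\|_{X^\omega}\le C\|f\|_{-1,D}$ for all $f\in\KK_M$ and all discs $D\subseteq P\cap\frac12B$ of radius at least $\vartheta$.

{\rm(ii)} There is $M'$ such that $Z^j\KK_M\subseteq\KK_{M'}$ for all $j\in\N_0$.
\end{lemma}

\begin{proof}
(i) Otherwise, there are $f_i\in\KK_M$ and discs $D_i$ with $\|f_i\|_{X^\omega}=1$ and $\|f_i\|_{-1,D_i}\to0$. Along a subsequence, all $D_i$ contain a fixed disc $D$. By Lemma~\ref{lem:dilation}(i), we may also assume that $f_i\to f$ in $L^2(P\cap\frac12B)$ and that $(Zf_i)$ converges in $X^\omega$. The latter shows that $f$ is analytic on $P^\circ\cap\frac12B$. Since $f=0$ on $D$, we get $f=0$. This contradicts $[f_i]\ge1/M$.

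(ii) Let $\mathcal C$ be the closure of $\{Zf:f\in\KK_M,\ \|f\|_{X^\omega}=1\}$ in $X^\omega$. This set is compact. By (i), $[\,\cdot\,]$ has a positive lower bound on $\mathcal C$, so that $0\notin\mathcal C$.

Consider numbers $\varrho>0$ such that no eigenvalue of the compact operator $Z:X^\omega\to X^\omega$ has modulus $\varrho$. Let $Q_\varrho$ be the Riesz projection for $\{|z|>\varrho\}$. If $Q_\varrho f=0$, then $\limsup_j\|Z^jf\|_{X^\omega}^{1/j}\le\varrho$. By Lemma~\ref{lem:flat}, the open sets $\{f:Q_\varrho f\ne0\}$ therefore cover $\mathcal C$. They increase as $\varrho$ decreases, so one of them contains $\mathcal C$. For this $\varrho$, the norm of $Q_\varrho f$ has a positive lower bound on $\mathcal C$. The spectral radius formula, applied on the range and on the kernel of $Q_\varrho$, gives
\[
 \|Z^jQ_\varrho f\|_{X^\omega}\ge c\,\varrho^j,\qquad\|Z^j(1-Q_\varrho)f\|_{X^\omega}=o(\varrho^j),
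\]
uniformly for $f\in\mathcal C$. On the finite-dimensional range of $Q_\varrho$, the norms $[\,\cdot\,]$ and $\|\cdot\|_{X^\omega}$ are equivalent. Hence, there is $j_0$ with $\|Z^jf\|_{X^\omega}\lesssim[Z^jf]$ for all $f\in\mathcal C$ and $j\ge j_0$. This proves the claim for $j>j_0$. For the finitely many $j\le j_0$ and $f\in\KK_M$, part (i) gives $\|Z^jf\|_{X^\omega}\lesssim\|f\|_{X^\omega}\lesssim[Z^jf]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
We return to the physical domain. Recall that $\psi=0$, and write $f=f_1+f_2$ with $f_i:=\Lambda U_i|_P$. Let $N:=\|U_2\|_{\UU^k}$. We call $f$ \emph{$M$-tame} on a conical ball $B$ of radius $t$ if
\[
 f=f'+f''\text{ on }P^\circ\cap B\quad\text{with}\quad f'\in\KK_M(B),\quad\|f''\|_{X^k(B)}\le Mt^{s-1}N .
\]
Steps 1--4 show that $f$ is $M$-tame on every conical ball, where $M$ is independent of the ball, $U_1$, and $U_2$. Step~5 deduces \eqref{eq:local}.

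$\bullet$ \textbf{Step 1: Moving the center.}
Let $f$ be $M$-tame on $B$, and let $B'\subseteq\frac12B$ be conical with radius at least $\vartheta t$. The set $P\cap\frac12B'$ contains a disc of radius $\gtrsim\vartheta t$. By \eqref{eq:restrict} and Lemma~\ref{lem:doubling}(i),
\[
 \|f'\|_{X^\omega(B')}\lesssim\|f'\|_{X^\omega(B)}\lesssim[f']_{B'},\qquad\|f''\|_{X^k(B')}\lesssim\|f''\|_{X^k(B)} .
\]
Thus, $f$ is $M'$-tame on $B'$, with $M'$ determined by $M$ and $\vartheta$.

$\bullet$ \textbf{Step 2: Shrinking the radius.}
Let $f$ be $M$-tame on $B$. We claim that $f$ is $M'$-tame on all balls $2^{-j}B$, with $M'$ independent of $j$. We work in the model and put $\beta:=Mt^{s-1}N$. By Lemma~\ref{lem:doubling}(ii), it suffices to find a splitting $f=f^\sharp+f^\flat$ with
\begin{equation}\label{eq:split}
 f^\sharp\in\KK_{M''},\qquad\|Z^jf^\flat\|_{X^k}\lesssim2^{(1-s)j}\beta\quad\text{for all }j,
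\end{equation}
where $M''$ and the hidden constant are determined by $M$.

Lemma~\ref{lem:dilation}(ii) provides $f''_E\in E$ with $\max\{\|f_E''\|_{X^\omega},[f''_E]\}\le C_1\beta$. Suppose first that $[f']\ge2C_1\beta$. Then,
\[
 [f'+f''_E]\ge\tfrac12[f'],\qquad\|f'+f''_E\|_{X^\omega}\le(M+\tfrac12)[f'] .
\]
Hence, $f^\sharp:=f'+f''_E\in\KK_{2M+1}$ and $f^\flat:=f''-f''_E$ satisfy \eqref{eq:split}.

If instead $[f']<2C_1\beta$, then $\|f\|_{X^k}\le(2MC_1+1)\beta$. We apply Lemma~\ref{lem:dilation}(ii) to $f$ itself and take $f^\sharp:=f_E$ and $f^\flat:=f-f_E$. Since $E$ is finite-dimensional, it lies in some $\KK_{M''}$. Again, \eqref{eq:split} holds.

$\bullet$ \textbf{Step 3: A covering property.}
We show that there are $C_2\ge1$ and $\varrho_0>0$ with the following property.
\begin{itemize}
\item[($*$)] For $x\in P$ and $0<\varrho\le\varrho_0$, there is a conical ball $B$ of radius at most $C_2\varrho$ with $B(x,\varrho)\subseteq\frac12B$. Its center is $x$ or lies in the relative boundary $\partial\sigma(x)$.
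\end{itemize}
Suppose that $x$ is not a vertex. Consider the minimum of the $\FF_0$-hat functions of the vertices of $\sigma(x)$. It is Lipschitz continuous and vanishes on every cell which does not contain $x$. Hence, the smallest barycentric coordinate of $x$ in $\sigma(x)$ is $\lesssim t_x$. This gives a point $x'\in\partial\sigma(x)$ with $|x-x'|\le C_0t_x$.

If $t_x\ge2\varrho$, we take the conical ball with center $x$ and radius in $[2\varrho,4\varrho)$. Otherwise, $B(x,\varrho)\subseteq B(x',(1+2C_0)\varrho)$, and we repeat the argument for the latter ball. After at most $d-1$ replacements, the center is a vertex $z$ of $P$. The first case then applies if $2(1+2C_0)^{d-1}\varrho_0\le\min_zt_z$. This proves ($*$) with $C_2:=4(1+2C_0)^{d-1}$.

$\bullet$ \textbf{Step 4: Induction over the cells.}
The functions $f_1$ form a finite-dimensional subspace of $L^2(P)$ and are analytic on $P^\circ$. The argument of Lemma~\ref{lem:doubling}(i) therefore shows that
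\begin{equation}\label{eq:coarse}
 \|f_1\|_P\le C_\vartheta\|f_1\|_{-1,D}\quad\text{for all discs $D\subseteq P$ of radius at least }\vartheta .
\end{equation}
Let $B=B(x,t_x)$ with $t_x\ge\varrho_0$. Applying \eqref{eq:tstar} to a basis and using \eqref{eq:coarse}, we get $\|f_1\|_{X^\omega(B)}\lesssim\|f_1\|_P\lesssim[f_1]_B$. Moreover, $\|f_2\|_{X^k(B)}\lesssim N$. Thus, $f$ is uniformly tame on these balls and, by Step~2, on all conical balls with the same centers. This includes all conical balls centered at vertices.

We proceed by induction on $\dim\sigma(x)$ and may assume that $t_x<\varrho_0$. Apply ($*$) with $\varrho=t_x$. The resulting conical ball has radius at least $2t_x$, so its center is not $x$ and must lie in $\partial\sigma(x)$. By the induction hypothesis, $f$ is uniformly tame on it. Step~1 transfers this to $B(x,t_x)$, and Step~2 to all conical balls with center $x$. The induction has at most $d-1$ steps, so the final constant $M$ is uniform.

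$\bullet$ \textbf{Step 5: The estimate on $F$.}
The element $F$ contains a disc of radius $\gtrsim h_F$. Suppose that $2h_F\le\varrho_0$. By ($*$), we have $F\subseteq\frac12B$ for a conical ball of radius $t\simeq h_F$. Let $f=f'+f''$ be a tame splitting on $B$. Scaling and Lemma~\ref{lem:doubling}(i) yield
\[
 \|f'\|_F\lesssim t^{(d-1)/2}\|f'\|_{X^\omega(B)}\lesssim h_F^{-1}\|f'\|_{-1,F},
 \qquad\|f''\|_F\lesssim h_F^{s-1}|F|^{1/2}N .
\]
If $2h_F>\varrho_0$, the same bounds on $\|f'\|_F$ and $\|f''\|_F$ hold for $f':=f_1$ and $f'':=f_2$, by \eqref{eq:coarse} and the boundedness of $\Lambda$. In both cases, \eqref{eq:local} follows from $\|f'\|_{-1,F}\le\|f\|_{-1,F}+h_F\|f''\|_F$. \qed

\subsection{Global efficiency}

\begin{theorem}[Efficiency]\label{thm:eff}
Let $g$ satisfy \eqref{eq:data}. For every admissible mesh and every $\phi_h\in\PP^m(\FF_h)$, it holds that
\begin{align}
 \|h^{1/2}(\phi-\phi_h)\|_\Gamma&\le C_{\rm eff}\big(\|\phi-\phi_h\|_{H^{-1/2}(\Gamma)}+\hot_h\big),\label{eq:eff1}\\
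 \eta_h&\le C_{\rm eff}\big(\|\nabla(u-u_h)\|_\Omega+\hot_h\big).\label{eq:eff2}
\end{align}
The constant depends only on $\Omega$, $\FF_0$, $\kappa$, $m$, $k$, $s$, and $g_1$. It is uniform for $g_1$ in any fixed finite-dimensional subspace of $C^\omega(\FF_0)$.
\end{theorem}

\begin{proof}
Let $\mathcal G\subset C^\omega(\FF_0)$ be a finite-dimensional space which contains $g_1$ and the constants, and let $\WW:=\widetilde VV^{-1}\mathcal G$. For $c\in\R$, set $f:=V^{-1}(g-c)-\phi_h$. We apply Theorem~\ref{thm:local} with $U_1:=\widetilde VV^{-1}(g_1-c)$ and $U_2:=\widetilde VV^{-1}g_2$. Since $\|U_2\|_{\UU^k}\lesssim\|g_2\|_{C^k(\FF_0)}$, summation over the elements gives
\[
 \|h^{1/2}f\|_\Gamma\lesssim R+\hot_h,\qquad R^2:=\sum_{F\in\FF_h}h_F^{-1}\|f\|_{-1,F}^2 .
\]
Define $v\in H^1(\Gamma)$ on each $F$ as $h_F^{-1}$ times the Riesz representative of $f$ in $H_0^1(F)$. Then,
\[
 (f,v)_\Gamma=R^2,\qquad\|h^{-1/2}v\|_\Gamma\le\|h^{1/2}\nabla_\Gamma v\|_\Gamma=R .
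\]
Lemma~\ref{lem:lift} shows $\|v\|_{H^{1/2}(\Gamma)}\lesssim\|\nabla\widehat v\|_\Omega+\|v\|_\Gamma\lesssim R$. Hence, $R\lesssim\|f\|_{H^{-1/2}(\Gamma)}$ and
\[
 \|h^{1/2}f\|_\Gamma\lesssim\|f\|_{H^{-1/2}(\Gamma)}+\hot_h .
\]
For $c=0$, this is \eqref{eq:eff1}. Now let $c$ be the mean value of $e$ over $\Omega$. Since $Vf=r-c$, the Poincar\'e inequality gives
\[
 \|f\|_{H^{-1/2}(\Gamma)}\lesssim\|r-c\|_{H^{1/2}(\Gamma)}\lesssim\|\nabla e\|_\Omega .
\]
As $\eta_h=\|h^{1/2}\nabla_\Gamma Vf\|_\Gamma$, estimate \eqref{eq:eff2} follows from (R3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the functional bounds}\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The auxiliary problems lose accuracy through discretization and through the truncation of $\Omega$ to $S$. We estimate the two effects separately. In this section, $S$ is a boundary layer of resolution $\lambda$ and depth $L$, and
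\[
 \mathcal E:=\|\nabla e\|_\Omega+\eta_h .
\]

\subsection{Discretization}
For $T\in\TT_a^S$, let $S_T$ be the union of all elements of $\TT_a^S$ which meet $T$.

\begin{lemma}\label{lem:approx}
It holds that $\sum_{T\in\TT_a^S}\min_{\boldsymbol c\in\R^d}\|\nabla e-\boldsymbol c\|_{S_T}^2\lesssim\lambda^{1/2}\mathcal E^2$.
\end{lemma}

\begin{proof}
Let $K\in\TT_h$ and $\mathcal E_K:=\|\nabla e\|_{\Omega_K^2}+\|h^{1/2}\nabla_\Gamma r\|_{\Gamma\cap\Omega_K^2}$. By \eqref{eq:dist}, there is a smooth function $\zeta$ with $\zeta=1$ on $\Omega_K$, $\zeta=0$ on $\Omega\setminus\Omega_K^2$, and $|\nabla^j\zeta|\lesssim h_K^{-j}$ for $j\le2$. Let $v:=\zeta(e-e_K)$, where $e_K$ is the mean value of $e$ over $\Omega_K^2$. Since $e$ is harmonic, the Poincar\'e and trace inequalities give
\[
 h_K\|\Delta v\|_\Omega+h_K^{-1/2}\|v\|_\Gamma+h_K^{1/2}\|v\|_{H^1(\Gamma)}\lesssim\mathcal E_K .
\]
The support of $\Delta v$ has measure $\lesssim h_K^d$. H\"older's inequality and the Sobolev embedding of $H^{3/4}(\Omega)$ thus yield $\|\Delta v\|_{H^{-3/4}(\Omega)}\lesssim h_K^{3/4}\|\Delta v\|_\Omega$. Interpolation gives $\|v\|_{H^{3/4}(\Gamma)}\lesssim\|v\|_\Gamma^{1/4}\|v\|_{H^1(\Gamma)}^{3/4}$. By (R2), the Slobodeckij seminorm of $\nabla e$ satisfies
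\[
 |\nabla e|_{H^{1/4}(\Omega_K)}\lesssim h_K^{-1/4}\mathcal E_K .
\]
Choosing $\boldsymbol c$ as the mean value, we have $\min_{\boldsymbol c}\|\nabla e-\boldsymbol c\|_{S_T}^2\lesssim h_T^{1/2}|\nabla e|^2_{H^{1/4}(S_T)}$. The patches $S_T$ with $T\subseteq K$ lie in $\Omega_K$ and have bounded overlap. Their total contribution is therefore $\lesssim\lambda^{1/2}\mathcal E_K^2$. It remains to sum over $K$.
\end{proof}

\subsection{Truncation}
We use a logarithmic cut-off function. Define
\begin{gather*}
 \delta(x):=\min_{F\in\FF_h}\big(h_F+\dist(x,F)\big),\qquad
 \mathsf d(x):=\min_{F\in\FF_h}\log_2\Big(1+\frac{\dist(x,F)}{h_F}\Big),\\
 \chi:=\max\{0,\,1-2\mathsf d/L\}.
\end{gather*}
Then $\chi=1$ on $\Gamma$, $\chi=0$ near $\Omega\setminus S$, and $|\nabla\chi|\lesssim(L\delta)^{-1}$.

\begin{lemma}\label{lem:cutoff}
{\rm(i)} Every harmonic function $v\in H^1(\Omega)$ satisfies
\[
 \|\nabla((1-\chi)v)\|_\Omega+\|(1-\chi)\nabla v\|_\Omega\lesssim L^{-1}\big(\|\nabla v\|_\Omega+\|h^{-1/2}v\|_\Gamma\big).
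\]
{\rm(ii)} There is a divergence-free field $\ttau\in L^2(S)^d$ with zero normal trace on $\Gamma^c$ whose extension by zero satisfies $\|\nabla e-\ttau\|_\Omega\lesssim L^{-1}(\|\nabla e\|_\Omega+\mu_h)$.
\end{lemma}

\begin{proof}
(i) Testing the Laplace equation with $(1-\chi)^2v\in H^1_0(\Omega)$ gives $\|\nabla((1-\chi)v)\|_\Omega=\|v\nabla\chi\|_\Omega$. It thus suffices to prove
\begin{equation}\label{eq:hardy}
 \|v/\delta\|_\Omega\lesssim\|\nabla v\|_\Omega+\|h^{-1/2}v\|_\Gamma .
\end{equation}
Let $\varphi$ be the sum of the hat functions of the boundary nodes of $\TT_h$. On an element $K$ which meets $\Gamma$, we have $\delta\gtrsim h_K$ by \eqref{eq:dist}, and
\[
 h_K^{-1}\|v\|_K\lesssim\|\nabla v\|_{\Omega_K}+\|h^{-1/2}v\|_{\Gamma\cap\Omega_K}.
\]
Hence, $\|\varphi v/\delta\|_\Omega$ and $\|\nabla((1-\varphi)v)\|_\Omega$ are bounded by the right-hand side of \eqref{eq:hardy}. Since $\delta\ge\dist(\cdot,\Gamma)$, Hardy's inequality for $(1-\varphi)v\in H_0^1(\Omega)$ proves \eqref{eq:hardy}.

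(ii) Let $Y:=\{w\in H^1(S):w|_\Gamma=0\}$ and $S':=\{x\in\Omega:\mathsf d(x)\le L/2\}$. We first show that
\begin{equation}\label{eq:hardyS}
 \|w/\delta\|_{S'}\lesssim\|\nabla w\|_S\quad\text{for all }w\in Y,
\end{equation}
provided that $L\ge L_0$, where $L_0$ depends only on $\Omega$.

There are finitely many Lipschitz charts and $c_0,C_3>0$ such that each $x\in\Omega$ with $\dist(x,\Gamma)<c_0$ is joined to $\Gamma$, in one of the charts, by a vertical segment in $\Omega$ of length at most $C_3\dist(x,\Gamma)$. We may assume that $C_3c_0\ge\diam(\Omega)$. Choose $L_0$ with $2^{L_0/2}>C_3$. Then, $(1+C_3)(2^{L/2}-1)<2^L-1$ for finite $L\ge L_0$. For $x\in S'$, the layer $S$ thus contains all $y\in\Omega$ with $|y-x|\le C_3\dist(x,\Gamma)$.

If some $x\in S'$ has $\dist(x,\Gamma)\ge c_0$, it follows that $S=\Omega$, and Hardy's inequality gives \eqref{eq:hardyS}. Otherwise, the segments of all points of $S'$ lie in $S$. Then \eqref{eq:hardyS} follows from the one-dimensional Hardy inequality on these segments.

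For $L\ge L_0$, let $z\in Y$ solve $(\nabla z,\nabla w)_S=(\chi\nabla e,\nabla w)_S$ for all $w\in Y$. The field $\ttau:=\chi\nabla e-\nabla z$ is divergence-free in $S$ and has zero normal trace on $\Gamma^c$. Since $\chi z\in H_0^1(\Omega)$ and $e$ is harmonic, \eqref{eq:hardyS} yields
\[
 \|\nabla z\|_S^2=-(\nabla e,z\nabla\chi)_S\lesssim L^{-1}\|\nabla e\|_\Omega\|\nabla z\|_S .
\]
Moreover, \eqref{eq:trace} gives $\|h^{-1/2}r\|_\Gamma\lesssim\|\nabla e\|_\Omega+\mu_h$. The claim follows from (i) with $v=e$. For $L<L_0$, we take $\ttau=0$.
\end{proof}

\subsection{Main result}

\begin{theorem}[Sharp computable bounds]\label{thm:main}
Let $g$ satisfy \eqref{eq:data}. Let $\TT_h$ be admissible, let $\phi_h\in\PP^m(\FF_h)$ be arbitrary, and let $S$ be a boundary layer of resolution $\lambda$ and depth $L$. Then, $\mmin\le\|\nabla(u-u_h)\|_\Omega\le\mmax$ and
\begin{equation}\label{eq:main}
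 \mmax^2-\mmin^2\le C\Big[(\lambda^{1/2}+L^{-2})\big(\|\nabla(u-u_h)\|_\Omega^2+\hot_h^2\big)+L^{-2}\mu_h^2\Big].
\end{equation}
The constant depends only on $\Omega$, $\FF_0$, the vectors $\boldsymbol m_z$, $\kappa$, $p$, $q$, $C_J$, and $C_{\rm eff}$. The term $\hot_h$ vanishes if $g_2=0$. The term $L^{-2}\mu_h^2$ vanishes for Galerkin BEM, and for every $\phi_h$ if $S=\Omega$ and $L=\infty$.
\end{theorem}

\begin{proof}
The enclosure is Proposition~\ref{prop:bounds}. Let $G:=\lambda^{1/4}\mathcal E+L^{-1}(\mathcal E+\mu_h)$. By \eqref{eq:eff2}, $G^2$ is bounded by the right-hand side of \eqref{eq:main}. We show that each squared bound differs from $\|\nabla e\|_\Omega^2$ by $\lesssim G^2$.

$\bullet$ \textbf{Lower bound.}
Let $\ttau$ be the field from Lemma~\ref{lem:cutoff}(ii). By (R4) and Lemma~\ref{lem:approx}, there is $\ssigma\in\boldsymbol\Sigma_a$ with
\[
 \|\ttau-\ssigma\|_S^2\lesssim\|\ttau-\nabla e\|_S^2+\sum_{T\in\TT_a^S}\min_{\boldsymbol c\in\R^d}\|\nabla e-\boldsymbol c\|_T^2\lesssim G^2 .
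\]
Hence, $\|\nabla e-\ssigma\|_\Omega\lesssim G$, and \eqref{eq:mingap} gives $\|\nabla e\|_\Omega^2-\mmin^2\lesssim G^2$.

$\bullet$ \textbf{Upper bound.}
Let $f:=(1-J_a)r$ and $\ell:=\lift_a(f)$. Since $h_a\lesssim\lambda h$, Lemma~\ref{lem:lift} and \eqref{eq:J} show that
\begin{equation}\label{eq:ell}
 \|\nabla\widehat f\|_\Omega\le\ell\lesssim\lambda^{1/2}\eta_h,\qquad\|h^{-1/2}f\|_\Gamma\lesssim\eta_h .
\end{equation}
The function $v:=e-\widehat f$ is harmonic with trace $J_ar$. By Lemma~\ref{lem:cutoff}(i), \eqref{eq:trace}, and \eqref{eq:ell}, we have $\|\nabla((1-\chi)v)\|_\Omega\lesssim G$.

Let $I:H^1(S)\to\SSS^p(\TT_a^S)$ be the Scott--Zhang projection \cite{SZ}. It preserves discrete boundary values and satisfies $\|\nabla(1-I)w\|_T\lesssim\min_{\boldsymbol c}\|\nabla w-\boldsymbol c\|_{S_T}$. In particular, $I(\chi v)\in W_a$. We write $\chi v=e-\widehat f-(1-\chi)v$ and use Lemma~\ref{lem:approx} to obtain
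\[
 \|\nabla(v-I(\chi v))\|_\Omega\lesssim\|\nabla(1-I)e\|_S+\|\nabla\widehat f\|_\Omega+\|\nabla((1-\chi)v)\|_\Omega\lesssim G .
\]
Since $v$ is harmonic and $v-I(\chi v)\in H_0^1(\Omega)$, it follows that
\[
 \|\nabla w_a\|_S^2\le\|\nabla I(\chi v)\|_S^2=\|\nabla v\|_\Omega^2+\|\nabla(v-I(\chi v))\|_\Omega^2\le(\|\nabla e\|_\Omega+\ell)^2+CG^2 .
\]
Finally, \eqref{eq:ell} gives $\ell\lesssim G$ and $\ell\,\|\nabla e\|_\Omega\lesssim G^2$. Expanding $\mmax^2=(\|\nabla w_a\|_S+\ell)^2$, we arrive at $\mmax^2-\|\nabla e\|_\Omega^2\lesssim G^2$.
\end{proof}

\begin{corollary}\label{cor:eps}
Let $g\in C^\omega(\FF_0)$ and $\eps>0$. There are $\lambda_\eps>0$ and $L_\eps<\infty$ such that Galerkin BEM satisfies
\[
 \mmin\le\|\nabla(u-u_h)\|_\Omega\le\mmax\le(1+\eps)\,\mmin
\]
on every admissible mesh, whenever $\lambda\le\lambda_\eps$ and $L\ge L_\eps$. If $S=\Omega$ and $\lambda\le\lambda_\eps$, the same holds for every $\phi_h\in\PP^m(\FF_h)$.
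\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $\mmax^2-\mmin^2\le C(\lambda^{1/2}+L^{-2})\,\mmax^2$.
\end{proof}

\begin{remark}[Choice of the layer and its size]
The constant $C$ need not be known. One can halve $\lambda$ and double $L$ until the computed bounds satisfy $\mmax\le(1+\eps)\mmin$. In the setting of Corollary~\ref{cor:eps}, the number of these steps is bounded independently of the BEM mesh.

Suppose also that $\TT_h$ coarsens away from $\Gamma$, in the sense that $h_K\gtrsim\delta$ on each $K$. In a chart, a point at vertical distance $t$ from $y\in\Gamma$ satisfies $\delta\gtrsim h(y)+t$. Integration in $t$ gives
\[
 \#\TT_h\lesssim\int_\Omega\delta^{-d}\lesssim\int_\Gamma h^{1-d}\simeq\#\FF_h .
\]
If $h_T\simeq\lambda h_K$ in Definition~\ref{def:layer}, the auxiliary problems thus have $\mathcal O(\lambda^{-d}\#\FF_h)$ unknowns, for any depth $L$.
\end{remark}

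%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions and consequences}\label{sec:ext}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Collocation BEM}
Theorems~\ref{thm:eff} and~\ref{thm:main} do not depend on how $\phi_h$ was obtained. They cover collocation and inexact solvers, and the additional quantity $\mu_h$ is computable. For collocation in 2D, the residual has a zero in each element. Hence, $\mu_h\le\|h^{-1/2}r\|_\Gamma\le\eta_h$, and \eqref{eq:eff2} allows us to drop $\mu_h$ from \eqref{eq:main}.

\subsection{Direct BEM}
The direct method approximates $\phi:=\partial_{\nn}u$ and sets $u_h:=\widetilde V\phi_h-\widetilde Kg$, where $\widetilde K$ is the double-layer potential. Again, $e=\widetilde V(\phi-\phi_h)$. Theorems~\ref{thm:eff} and~\ref{thm:main} remain valid as stated. Only the potentials in the proof of Theorem~\ref{thm:eff} change. We extend $\widehat g_1$ and $\widehat g_2$ by zero outside $\Omega$ and take
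\[
 U_1:=\widehat g_1-c\,\widetilde VV^{-1}1,\qquad U_2:=\widehat g_2,\qquad f:=\phi-c\,V^{-1}1-\phi_h .
\]
Then $U_1$ ranges over a finite-dimensional subspace of $\UU^\omega$, and $Vf=r-c$ as before.

\subsection{Saturation}
The reliability of estimators of $h$--$h/2$ type rests on a saturation assumption; see \cite{FP}. For finite elements, saturation follows from small data oscillation \cite{DN}. We obtain the following counterpart in the energy norm $\|f\|_V^2:=\langle Vf,f\rangle_\Gamma$.

\begin{corollary}\label{cor:sat}
Let $\TT_a$ be an admissible refinement of $\TT_h$ with $h_a\le\lambda h$ on $\Gamma$. The Galerkin solutions on the two meshes satisfy
\[
 \|\phi-\phi_a\|_V\le C\lambda^{1/2}\big(\|\phi-\phi_h\|_V+\hot_h\big),
\]
where $C$ depends only on $\Omega$, $\kappa$, and $C_{\rm eff}$.
\end{corollary}

\begin{proof}
We compare $\phi_a$ with $\phi_h+\Pi_a(\phi-\phi_h)$. Duality and \eqref{eq:trace} on $\TT_a$ give
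\[
 \|\phi-\phi_a\|_V\le\|(1-\Pi_a)(\phi-\phi_h)\|_V\lesssim\|h_a^{1/2}(\phi-\phi_h)\|_\Gamma .
\]
It remains to apply \eqref{eq:eff1}.
\end{proof}

For piecewise analytic data, a fixed number of uniform refinements thus halves the error on every admissible mesh. One refinement need not reduce it at all. For $g=1$ and $m=0$ on a square, the Galerkin solutions with four and with eight equal elements coincide by symmetry.

\subsection{Optimal rates with respect to the error}
Let $\mathbb T$ be the set of all refinements of an admissible mesh by newest vertex bisection. They are admissible for a common $\kappa$. Let $\mathbb T_N\subset\mathbb T$ consist of the meshes with at most $N$ boundary elements, and let $\phi_h$ be the Galerkin solution.

\begin{corollary}\label{cor:rates}
Let $\nu>0$. Suppose that $g\in C^\omega(\FF_0)$, or that $g\in C^k(\FF_0)$ and $\nu<(k-1/2)/(d-1)$. Then, as $N\to\infty$,
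\[
 \inf_{\TT_h\in\mathbb T_N}\|\nabla(u-u_h)\|_\Omega=\mathcal O(N^{-\nu})
 \quad\Longleftrightarrow\quad
 \inf_{\TT_h\in\mathbb T_N}\eta_h=\mathcal O(N^{-\nu}).
\]
\end{corollary}

\begin{proof}
Since $\Pi_hr=0$, Lemma~\ref{lem:lift} gives $\|\nabla e\|_\Omega\lesssim\eta_h$. This proves ``$\Leftarrow$''. For $g\in C^\omega(\FF_0)$, the converse is \eqref{eq:eff2}.

For $g\in C^k(\FF_0)$, choose $s\in(1,k)$ with $s-1/2\ge(d-1)\nu$. Take a mesh in $\mathbb T_N$ with error $\mathcal O(N^{-\nu})$, and form its overlay with a uniform mesh of size $h\simeq N^{-1/(d-1)}$. Each element of the overlay belongs to one of the two meshes, so that it has $\mathcal O(N)$ boundary elements. Since $r$ has mean value zero, we have $\|\nabla e\|_\Omega\simeq\|\phi-\phi_h\|_V$, and the latter does not increase under refinement. On the overlay, the error and $\hot_h$ are therefore both $\mathcal O(N^{-\nu})$. Now apply \eqref{eq:eff2}.
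\end{proof}

For sufficiently small marking parameters, the adaptive algorithm of \cite{BFPP} reduces the potential error at every rate $\nu$ for which the right-hand condition holds. Under the assumptions of Corollary~\ref{cor:rates}, it thus attains every rate that is possible for the potential error itself.

\subsection{Dependence on the data}
In analogy with finite elements, one might expect \eqref{eq:eff2} to hold with a data-independent constant and an elementwise oscillation such as $\|h^{1/2}(1-\Pi_h)\nabla_\Gamma g\|_\Gamma$ in place of $\hot_h$. This is false, even for the larger term $\|h^{1/2}\nabla_\Gamma g\|_\Gamma$.

\begin{proposition}\label{prop:counter}
Let $\Omega=(0,1/2)^2$, with its four sides as panels, and let $\kappa$ be sufficiently large. There is no constant $C$ such that Galerkin BEM satisfies
\begin{equation}\label{eq:false}
 \eta_h\le C\big(\|\nabla(u-u_h)\|_\Omega+\|h^{1/2}\nabla_\Gamma g\|_\Gamma\big)
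\end{equation}
for all $g\in C^\omega(\FF_0)$ and all admissible meshes.
\end{proposition}

\begin{proof}
Assume \eqref{eq:false}. By density and continuity on each fixed mesh, it extends to all $g\in H^1(\Gamma)$. Let $I$ be a closed dyadic interval in the interior of the bottom side, which we identify with a subset of $\R$.

We first show that the functions $V\psi|_I$ with $\psi\in L^2(\Gamma)$ and $\psi|_I=0$ are dense in $H^1(I)$. Let $\ell\in H^1(I)'$ annihilate them. Then $\ell(\log(x-\cdot))=0$ for $x$ in an interval to the right of $I$ and, by analyticity, for all $x>\max I$. The expansion $\log(x-y)=\log x-\sum_{n\ge1}y^n/(nx^n)$ shows that $\ell$ annihilates all polynomials. Hence, $\ell=0$.

Choose admissible meshes whose boundary meshes $\FF_j$ resolve $I$, share one element $F_*\subset I$, and have mesh-size $h_j\to0$ uniformly on $\Gamma\setminus I$. Triangulated balanced quadtrees, graded dyadically inside $I$ towards its endpoints, have these properties.

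Let $r\in H_0^1(F_*)$ be orthogonal to the polynomials of degree at most $m$, and extend it by zero. Given $\eps>0$, choose $\psi$ as above with $\|r+V\psi\|_{H^1(I)}\le\eps$. Let $\psi_j$ be the $L^2$-projection of $\psi$ onto $\PP^m(\FF_j)$, and put $g^{(j)}:=r+V\psi_j$. The Galerkin solution for $g^{(j)}$ is $\psi_j$, and its residual is $r$. Since $g^{(j)}\to r+V\psi$ in $H^1(\Gamma)$, we have $\limsup_j\|h_j^{1/2}\nabla_\Gamma g^{(j)}\|_\Gamma\le\eps$. Letting $j\to\infty$ and then $\eps\to0$ in \eqref{eq:false}, we get
\[
 |F_*|^{1/2}\|\nabla_\Gamma r\|_{F_*}\le C\|\nabla\widehat r\|_\Omega\lesssim\|r\|_{H^{1/2}(\Gamma)} .
\]
This holds on an infinite-dimensional subspace of $H^1(\Gamma)$, which contradicts the compactness of the embedding $H^1(\Gamma)\subset H^{1/2}(\Gamma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:concl}
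%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The auxiliary problems of \cite{KPPRS}, combined with a Rellich identity, enclose the BEM potential error without unknown constants. For piecewise analytic data, the enclosure reaches any prescribed relative accuracy after an enrichment which is independent of the BEM mesh. For data of finite smoothness, this holds up to an explicit remainder, which is of higher order if $k\ge m+3$. The underlying efficiency estimate also yields a saturation property and shows that the known optimal rates for the estimator are optimal for the error.

Some questions remain open. The constant $C_{\rm eff}$ comes from compactness arguments, and we have no explicit bound for it. It affects the cost of a tight enclosure, but not its validity. We do not claim that the powers of $\lambda$ and $L$ in \eqref{eq:main} are optimal, and we have not tested the bounds numerically. For $d=2$ and $m=0$, the efficiency result of \cite{AFFKP} requires less smoothness than our assumption $g\in C^3(\FF_0)$. Curved boundaries, anisotropic meshes, and quadrature errors are not covered.

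\end{document}
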